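\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Sharp Sufficient Condition for Stable Recovery by Block Orthogonal Matching Pursuit}
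\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a block $K$-sparse signal $\x$ from $\y=\A\x+\vv$, where $\|\vv\|_2\le\epsilon$, by block orthogonal matching pursuit (BOMP). Wen, Zhou, Liu, Lai and Tang proved a general support recovery theorem for this problem. It yields the sharp block restricted isometry conditions $\delta_{K+1}<1/\sqrt{K+1}$ for arbitrary signals and $\delta_{K+1}<\sqrt2/2$ for signals that decay fast enough. We give a short, self-contained proof of that theorem under the same hypotheses and with the same constants. The proof estimates a single inner product, and its only lemma is the standard polarization bound. We also show that the error bound $\|\x-\hat\x\|_2\le\epsilon$ stated in the original theorem is false, and we prove the optimal replacement $\|\x-\hat\x\|_2\le\epsilon/\sqrt{1-\delta_{K+1}}$. Finally, we derive the main consequences of the theorem and show by one construction that both restricted isometry conditions are sharp.
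\end{abstract}

\section{Introduction}

Many problems in signal processing ask for a vector $\x\in\mathbb{R}^n$ given the observations
\begin{equation}\label{e:model}
\y=\A\x+\vv,\qquad \|\vv\|\le\epsilon.
\end{equation}
Here $\A\in\mathbb{R}^{m\times n}$ is known, $\vv$ is noise, and $\|\cdot\|$ is the Euclidean norm. Often the coordinates are divided into blocks $\x[1],\dots,\x[L]$, few of which are nonzero \cite{EldKB10,EldM09}. The \emph{support} of a vector will always mean the set of indices of its nonzero blocks. A vector is \emph{block $K$-sparse} if its support has at most $K$ elements.

Block orthogonal matching pursuit (BOMP) \cite{EldKB10} builds the support greedily, as described in Algorithm~\ref{a:BOMP}. For blocks of length one it is the usual orthogonal matching pursuit (OMP).

\begin{algorithm}[h!]
\caption{BOMP with the stopping criterion $\|\rr^k\|\le\epsilon$}\label{a:BOMP}
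Start from $k=0$, $S_0=\emptyset$, $\x^0=\0$, $\rr^0=\y$. While $\|\rr^k\|>\epsilon$, repeat:
\begin{algorithmic}[1]
\STATE choose any $j$ that maximizes $\|(\A^\top\rr^k)[j]\|$, and set $S_{k+1}=S_k\cup\{j\}$;
\STATE let $\x^{k+1}$ minimize $\|\y-\A\x'\|$ over all $\x'$ supported in $S_{k+1}$;
\STATE set $\rr^{k+1}=\y-\A\x^{k+1}$ and increase $k$ by one.
\end{algorithmic}
Return $S_k$ and $\hat\x=\x^k$.
\end{algorithm}

Guarantees for BOMP are usually expressed through the block restricted isometry property (block-RIP) \cite{CanT05,EldM09}. The constant $\delta_K$ of $\A$ is the least $\delta\ge0$ for which
\begin{equation}\label{e:RIP}
(1-\delta)\|\z\|^2\le\|\A\z\|^2\le(1+\delta)\|\z\|^2
\quad\text{for every block $K$-sparse $\z$.}
\end{equation}

For OMP without noise, Davenport and Wakin \cite{DavW10} showed that $\delta_{K+1}<1/(3\sqrt K)$ ensures recovery in $K$ iterations. Bounding the correlations on and off the support separately gives $\delta_{K+1}<1/(\sqrt K+1)$; see, e.g., \cite{Mal11}. Mo \cite{Mo15} bounded them jointly and reached $\delta_{K+1}<1/\sqrt{K+1}$, which cannot be improved \cite{Mo15,WenZL13}. His result was extended to noisy observations in \cite{WenZWTM17}. Wen, Zhou, Liu, Lai and Tang \cite[Theorem~1]{WenZLLT} then proved an all-purpose theorem for BOMP, in which the $K$ under the square root is replaced by a measure of how evenly the signal is spread over its blocks. This theorem is our subject. Chen and Ge \cite{CheG17} also obtained the sharp bound for arbitrary block sparse signals, allowing unequal block lengths. Li and Wen \cite{LiW19}, following work on OMP in \cite{LiuFL17}, later lowered the requirement on the smallest nonzero block.

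The proofs of the sharp bound that we know all pass through a specially designed difference of two squares. Mo's identity involves the parameter $(\sqrt{K+1}-1)/\sqrt K$, and versions of it are used in \cite{CheG17,WenZLLT,WenZWTM17}. The identity in \cite{LiW19} has a free parameter, which is optimized afterwards. The arguments in \cite{LiW19,WenZLLT,WenZWTM17} also project $\A$ away from the columns already chosen, so they need a restricted isometry lemma for the projected matrix and separate estimates for the projected noise.

We show that these steps can be dropped. Let $\z=\x-\x^k$ be the current error. From a wrong choice by BOMP we read off a vector $\uu$ with $\ip{\rr^k}{\A\uu}\le0$, whose angle with $\z$ has cosine at least $1/\sqrt{K+1}$. But $\rr^k$ equals $\A\z$ up to noise, and $\A$ keeps an angle acute when its cosine exceeds $\delta_{K+1}$. Thus the sharp constant comes from the Pythagorean theorem, applied to $\uu$. Our contributions are the following.

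\begin{itemize}
\item We prove the support recovery statement of \cite[Theorem~1]{WenZLLT} in full generality; see Theorem~\ref{t:main}. The entire proof consists of Lemma~\ref{l:ip} and Section~\ref{ss:main}. It has no projected matrix and no parameter to tune, and the noise costs one application of the Cauchy--Schwarz inequality. A few more lines give the lower threshold of \cite{LiW19}; see Proposition~\ref{p:LW}.

\item The last clause of \cite[Theorem~1]{WenZLLT}, namely $\|\x-\hat\x\|\le\epsilon$, is false as stated. We give a counterexample and prove the optimal bound in its place; see Remark~\ref{r:error}.

\item We deduce the guarantees of \cite{WenZLLT} for general signals, strongly-decaying signals and partial recovery, and we replace its two sharpness examples by one; see Corollaries~\ref{c:general}--\ref{c:partial} and Theorem~\ref{t:sharp}.
\end{itemize}

The individual ingredients are known. Lemma~\ref{l:ip} is taken from \cite{Can08,DavW10}. The form $\A\z+\vv$ of the residual appears in \cite{DinCG13,Mal11}, and the H\"older bound on $\ip{\rr^k}{\A\z}$ appears in \cite{CohDD17,Mo15}. The direction we use inside the wrong block is adapted from \cite{LiW19,WenZLLT}. The idea of a joint estimate is Mo's, and the identities of \cite{LiW19,Mo15} can be viewed as polarization written in coordinates. The simplification comes from identifying the vector $\uu$ behind these identities and testing the full noisy residual against it.

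Section~\ref{s:pre} contains the notation and the lemma. The results are stated in Section~\ref{s:results} and proved in Section~\ref{s:proofs}. Section~\ref{s:con} concludes.

\section{Preliminaries}\label{s:pre}

\emph{Notations:} Throughout, $\x\ne\0$ is block $K$-sparse with support $\Omega$, and $\y$ satisfies \eqref{e:model}. The blocks may have different lengths. We write
\[
\delta=\delta_{K+1},\qquad \mu=\min_{i\in\Omega}\|\x[i]\|.
\]

\subsection{$\ell_2/\ell_1$-norm}
For a set $T$ of block indices, $\x[T]$ is the subvector formed by these blocks, and
\[
\|\x[T]\|_{2,1}=\sum_{i\in T}\|\x[i]\|.
\]

\subsection{A Useful Lemma}
The following is one half of \cite[Lemma~3.1]{DavW10}, stated for blocks. We include its proof.

\begin{lemma}\label{l:ip}
If $\z$ and $\uu$ are supported in a common set of at most $K+1$ blocks, then
\[
\ip{\A\z}{\A\uu}\ge\ip{\z}{\uu}-\delta\|\z\|\|\uu\|.
\]
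\end{lemma}

\begin{proof}
By homogeneity we may assume $\|\z\|=\|\uu\|=1$. Then \eqref{e:RIP} gives
\begin{align*}
4\ip{\A\z}{\A\uu}&=\|\A(\z+\uu)\|^2-\|\A(\z-\uu)\|^2\\
&\ge(1-\delta)\|\z+\uu\|^2-(1+\delta)\|\z-\uu\|^2=4\ip{\z}{\uu}-4\delta.\qedhere
\end{align*}
\end{proof}

\section{Main Results}\label{s:results}

\subsection{An All-Purpose Sufficient Condition}

\begin{theorem}\label{t:main}
Let $\nu>0$ satisfy
\begin{equation}\label{e:spread}
\|\x[T]\|_{2,1}^2\le\nu\|\x[T]\|^2\quad\text{for every nonempty }T\subseteq\Omega.
\end{equation}
Suppose that
\begin{equation}\label{e:delta}
\gamma:=1-\sqrt{\nu+1}\,\delta>0
\end{equation}
and
\begin{equation}\label{e:min}
\mu>2\epsilon/\gamma.
\end{equation}
Then, however ties are broken, BOMP stops after exactly $|\Omega|\le K$ iterations and returns $\Omega$. Its estimate satisfies
\begin{equation}\label{e:error}
\|\A(\x-\hat\x)\|\le\epsilon,\qquad \|\x-\hat\x\|\le\frac{\epsilon}{\sqrt{1-\delta}}.
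\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{ss:main}.
\end{proof}

\begin{remark}
In \cite[Theorem~1]{WenZLLT} it is assumed that $\|\x[T]\|_{2,1}^2\le f(|T|)\|\x[T]\|^2$ for every nonempty $T\subseteq\Omega$, where $f$ is nondecreasing and $0<f(t)\le t$. This implies \eqref{e:spread} with $\nu=f(K)$. For this $\nu$, conditions \eqref{e:delta} and \eqref{e:min} are exactly the other two hypotheses of that theorem.
\end{remark}

\begin{remark}\label{r:error}
The bound $\|\x-\hat\x\|\le\epsilon$ claimed in \cite[Theorem~1]{WenZLLT} does not hold. Take blocks of length one, $K=1$, $f(t)=t$, $\epsilon=1$, and
\[
\A=\tfrac45\I_2,\qquad \x=(5,0)^\top,\qquad \vv=(1,0)^\top.
\]
Then $\delta=9/25$ and $\gamma>0.49$, so all the hypotheses are met. BOMP returns $\hat\x=(25/4,0)^\top$, and the error is $5/4$. The proof in \cite{WenZLLT} equates $\hat\x-\x$ with the projection of $\vv$ onto the span of the chosen columns, whereas that projection is $\A(\hat\x-\x)$.

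Both bounds in \eqref{e:error} are optimal. Under the hypotheses of Theorem~\ref{t:main} they are equalities when $\A=\sqrt{1-\delta}\,\I$ and $\vv$ is a vector of norm $\epsilon$ supported in $\Omega$.
\end{remark}

The same argument gives the following refinement, whose case $\nu=K$ is \cite[Theorem~1]{LiW19}.

\begin{proposition}\label{p:LW}
Theorem~\ref{t:main} remains true when \eqref{e:min} is replaced by
\begin{equation}\label{e:LW}
\mu>\frac{\epsilon}{\sqrt{1-\delta}}+\frac{\sqrt{1+\delta}\,\epsilon}{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
See Section~\ref{ss:LW}.
\end{proof}

\subsection{Recovery of General Block Sparse Signals}

The Cauchy--Schwarz inequality gives \eqref{e:spread} with $\nu=K$ for every signal. We therefore obtain the recovery statements of \cite[Corollaries~1 and~2]{WenZLLT}.

\begin{corollary}\label{c:general}
If $\delta<1/\sqrt{K+1}$ and $\mu>2\epsilon/(1-\sqrt{K+1}\,\delta)$, then the conclusions of Theorem~\ref{t:main} hold. In particular, $\hat\x=\x$ when $\epsilon=0$.
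\end{corollary}

The case $p=K$ of the next result is \cite[Theorem~2]{WenZLLT}. It shows that the bound on $\delta$ is sharp.

\begin{theorem}\label{t:sharp}
Let $L=K+1$ and $|\Omega|=K$, and suppose that $p\ge1$ blocks of $\x$ attain the largest block norm. For each $t$ with $1/\sqrt{p+1}\le t<1$ there is a matrix $\A$ with $\delta_{K+1}=t$ such that BOMP, applied to $\y=\A\x$ with $\epsilon=0$, may choose its first index outside $\Omega$. It then fails to recover $\x$ in $K$ iterations.
\end{theorem}

\begin{proof}
See Section~\ref{ss:sharp}.
\end{proof}

\subsection{Recovery of Strongly-Decaying Block Sparse Signals}

From now on, number the blocks so that $\|\x[1]\|\ge\|\x[2]\|\ge\cdots$. For $\alpha>1$, the signal is \emph{block $\alpha$-strongly-decaying} if $\|\x[i]\|\ge\alpha\|\x[i+1]\|$ for $1\le i<K$.

\begin{corollary}\label{c:decay}
Let $\x$ be block $\alpha$-strongly-decaying. If \eqref{e:delta} and \eqref{e:min} hold for some
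\[
\nu\ge g_K(\alpha):=\frac{(\alpha^K-1)(\alpha+1)}{(\alpha^K+1)(\alpha-1)},
\]
then the conclusions of Theorem~\ref{t:main} hold.
\end{corollary}

\begin{proof}
See Section~\ref{ss:cor}.
\end{proof}

The recovery statement of \cite[Theorem~3]{WenZLLT} is the case $\nu=\min\{s^{-2}-1,K\}$, where $s$ is the auxiliary parameter used there. Since $g_K(\alpha)\to1$ as $\alpha\to\infty$, any $\delta<\sqrt2/2$ is allowed once $\alpha$ is large enough. Theorem~\ref{t:sharp} with $p=1$ shows that no rate of decay allows $\delta\ge\sqrt2/2$, which is \cite[Theorem~4]{WenZLLT}.

\subsection{Partial Recovery of Block Sparse Signals}

Gaps between the leading block norms are enough to control the first iterations; compare \cite[Theorem~5]{WenZLLT}.

\begin{corollary}\label{c:partial}
Let $|\Omega|=K$, $1\le i<K$ and $\rho_l=\|\x[l]\|/\|\x[l+1]\|$. If \eqref{e:delta} and \eqref{e:min} hold for some
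\[
\nu\ge\max_{1\le l\le i}\frac{(\rho_l+K-l)^2}{\rho_l^2+K-l},
\]
then BOMP chooses $i$ distinct elements of $\Omega$ in its first $i$ iterations.
\end{corollary}

\begin{proof}
See Section~\ref{ss:cor}.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

Assume that $S_k\subseteq\Omega$, as is the case for $k=0$. Put
\[
T=\Omega\setminus S_k,\qquad \z=\x-\x^k,\qquad \rr=\rr^k=\A\z+\vv,\qquad \cc=\A^\top\rr.
\]
The vector $\z$ is supported in $\Omega$ and agrees with $\x$ on $T$. The normal equations of the least squares step say that $\cc$ vanishes on $S_k$.

Suppose first that $T\ne\emptyset$. We show that BOMP continues and chooses an index in $T$. Let $a=\|\x[T]\|_{2,1}$. Since $\|\x[T]\|\le\|\z\|$, the definition of $\mu$ and \eqref{e:spread} give
\begin{equation}\label{e:basic}
\mu\le\|\z\|,\qquad \mu a\le\|\z\|^2,\qquad a^2\le\nu\|\z\|^2.
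\end{equation}
As $\sqrt{1-\delta}\ge1-\delta\ge\gamma$, we have
\begin{equation}\label{e:continue}
\|\rr\|\ge\|\A\z\|-\epsilon\ge\sqrt{1-\delta}\,\mu-\epsilon>\epsilon.
\end{equation}
So BOMP goes on to choose an index $j$ that maximizes $\|\cc[j]\|$.

Assume for a contradiction that $j\notin T$. Let $\w$ have $j$-th block $a\,\cc[j]/\|\cc[j]\|$ and all other blocks zero; if $\cc[j]=\0$, take $\w=\0$. Our test vector is $\uu=\z-\w$. By the choice of $j$,
\begin{equation}\label{e:obtuse}
\ip{\rr}{\A\uu}=\ip{\cc}{\z}-\ip{\cc}{\w}=\sum_{i\in T}\ip{\cc[i]}{\x[i]}-a\|\cc[j]\|\le0.
\end{equation}
Either $j\notin\Omega$, or $j\in S_k$ and $\w=\0$. In both cases $\w\perp\z$. Hence $\ip{\z}{\uu}=\|\z\|^2$ and $\|\uu\|^2\le\|\z\|^2+a^2$, so \eqref{e:basic} yields
\[
\|\uu\|\le\sqrt{\nu+1}\,\|\z\|\qquad\text{and}\qquad\|\uu\|\le\sqrt2\,\|\z\|^2/\mu.
\]
Both $\z$ and $\uu$ are supported in $\Omega\cup\{j\}$. Lemma~\ref{l:ip} and the bound $\|\A\uu\|\le\sqrt2\,\|\uu\|$ from \eqref{e:RIP} therefore give
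\begin{equation}\label{e:acute}
\begin{aligned}
\ip{\rr}{\A\uu}&=\ip{\A\z}{\A\uu}+\ip{\vv}{\A\uu}\\
&\ge\|\z\|^2-\delta\|\z\|\|\uu\|-\sqrt2\,\epsilon\|\uu\|
\ \ge\ \Big(\gamma-\frac{2\epsilon}{\mu}\Big)\|\z\|^2\ >\ 0.
\end{aligned}
\end{equation}
This contradicts \eqref{e:obtuse}, so $j\in T$.

By induction, BOMP reaches $T=\emptyset$ after exactly $|\Omega|$ iterations. At that point $\ip{\rr}{\A\z}=\ip{\cc}{\z}=0$, and so
\[
\|\rr\|^2+\|\A\z\|^2=\|\rr-\A\z\|^2=\|\vv\|^2\le\epsilon^2.
\]
Thus BOMP stops, and $\sqrt{1-\delta}\,\|\z\|\le\|\A\z\|\le\epsilon$, which is \eqref{e:error}. \qed

\subsection{Proof of Proposition~\ref{p:LW}}\label{ss:LW}

Condition \eqref{e:min} was used only for the strict inequalities in \eqref{e:continue} and \eqref{e:acute}. Since $\gamma\le\sqrt{1-\delta}$, condition \eqref{e:LW} gives $\sqrt{1-\delta}\,\mu>2\epsilon$, so \eqref{e:continue} still holds. If $j\notin T$, then \eqref{e:obtuse} implies
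\[
\|\A\uu\|\le\|\rr-\A\uu\|=\|\A\w+\vv\|\le\sqrt{1+\delta}\,a+\epsilon.
\]
By Lemma~\ref{l:ip} and \eqref{e:obtuse} we also have $\gamma\|\z\|^2\le\ip{\A\z}{\A\uu}\le\epsilon\|\A\uu\|$. Multiplying by $\mu/\|\z\|^2$ and using \eqref{e:basic}, we get
\[
\gamma\mu\le\sqrt{1+\delta}\,\epsilon+\epsilon^2/\mu\le\sqrt{1+\delta}\,\epsilon+\gamma\epsilon,
\]
where the last step holds because \eqref{e:LW} gives $\epsilon<\gamma\mu$. This contradicts \eqref{e:LW}. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}\label{ss:sharp}

Scale $\x$ so that its largest block norm is $1$. Write $\x=\x'+\x''$, where $\x'$ keeps $p$ blocks of norm $1$ and $\x''$ keeps the others. Let $\e_1=\x'/\sqrt p$, and let $\e_2$ be a unit vector supported on the one block outside $\Omega$. Define $\HH$ by
\[
\HH\e_1=\frac{-\e_1+\sqrt p\,\e_2}{\sqrt{p+1}},\qquad
\HH\e_2=\frac{\sqrt p\,\e_1+\e_2}{\sqrt{p+1}},\qquad
\HH=-\I\ \text{ on }\{\e_1,\e_2\}^\perp.
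\]
This matrix is symmetric with eigenvalues $\pm1$. Since $L=K+1$, the matrix $\A=(\I+t\HH)^{1/2}$ has $\delta_{K+1}=t$. With $\tau=t/\sqrt{p+1}$ we find
\[
\A^\top\y=(1-\tau)\x'+(1-t)\x''+p\tau\,\e_2.
\]
The blocks of this vector in $\Omega$ have norm at most $1-\tau$. The remaining block has norm $p\tau$, and $p\tau\ge1-\tau$ because $\tau\ge1/(p+1)$. So BOMP may choose that block first. The next $K-1$ iterations cannot then supply all $K$ elements of $\Omega$. \qed

\subsection{Proof of Corollaries~\ref{c:decay} and~\ref{c:partial}}\label{ss:cor}

We use a form of Chebyshev's sum inequality. Let $\bb$ be a nonnegative vector and $\q$ a positive vector of the same length, with $b_i/q_i\ge b_j/q_j$ whenever $q_i>q_j$. Then
\[
\|\q\|_1\ip{\q}{\bb}-\|\bb\|_1\|\q\|^2=\sum_{i<j}(q_i-q_j)(b_iq_j-b_jq_i)\ge0.
\]
Together with $\ip{\q}{\bb}\le\|\q\|\|\bb\|$, this gives
\begin{equation}\label{e:cheb}
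\|\bb\|_1^2\le\frac{\|\q\|_1^2}{\|\q\|^2}\,\|\bb\|^2.
\end{equation}

For Corollary~\ref{c:decay}, fix a nonempty $T\subseteq\Omega$. Let $\bb$ list the block norms of $\x[T]$ in decreasing order, padded with zeros to length $K$, and let $\q=(\alpha^{K-1},\dots,\alpha,1)^\top$. The ratios $b_i/q_i$ are nonincreasing and $\|\q\|_1^2/\|\q\|^2=g_K(\alpha)$. So \eqref{e:cheb} gives \eqref{e:spread}, and Theorem~\ref{t:main} applies.

For Corollary~\ref{c:partial}, observe that the induction step in Section~\ref{ss:main} uses \eqref{e:spread} only for the current set $T=\Omega\setminus S_k$. If $k<i$, the least element $l$ of $T$ satisfies $l\le k+1\le i$. Let $\bb$ list the block norms of $\x[T]$ in decreasing order, padded with zeros to length $K-l+1$, and let $\q=(\rho_l,1,\dots,1)^\top$. Then $b_1/\rho_l=\|\x[l+1]\|\ge b_j$ for all $j>1$. So \eqref{e:cheb} gives \eqref{e:spread} for this $T$, and iteration $k+1$ chooses an element of $T$. \qed

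\section{Conclusions and Future Work}\label{s:con}

The all-purpose recovery theorem for BOMP follows from testing the residual against one vector, namely the current error minus a suitable vector in the wrongly chosen block. This gives the sharp restricted isometry bound and the noise threshold in a single inequality. The Pythagorean theorem then gives termination and the optimal error bound together.

We have not determined the least threshold on $\mu$ that guarantees recovery for given $K$, $\delta$ and $\epsilon$. It would also be of interest to see how far the same test vector, spread over several wrong blocks, simplifies the analysis of algorithms that choose more than one block per iteration, such as the one in \cite{CheG17}.

\end{document}
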